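\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\cF}{\mathcal F}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\sD}{\mathsf D}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\no}[1]{{:}#1{:}}
\begin{document}

\begin{center}
{\Large \bf Polynomial Quantum Invariants of a Bosonic String\\[1mm]
and Traces on the Yang--Mills Algebra}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Pohlmeyer--Rehren invariants of an open bosonic string are labelled by the traces on a free algebra with generators $A_\mu$. We prove that such an invariant can be deformed into a BRST invariant operator, polynomial in the string modes and ghosts, if and only if its trace vanishes on the ideal of the Yang--Mills equations $[A^\nu,[A_\nu,A_\mu]]=0$.

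If the condition fails, the one-loop anomaly cannot be removed by constraint terms, ghost terms or polynomial counterterms. This disproves the general deformation proposed by Dolgushev. If the condition holds, we construct the deformation to all orders in $\hbar$. It contains no ghosts and commutes with all Virasoro generators, in every dimension $D\ge3$.

We also show that for $D=26$ the polynomial quantum invariants realize every linear operator on the physical states of a given nonzero momentum.
\end{abstract}

\section*{Introduction}

Our purpose is to decide which polynomial gauge invariants of a bosonic string survive quantization in the Fock space.

A classical invariant is a reparametrization independent function of the string variables, and a quantum invariant is an operator commuting with the BRST charge. The classical invariants polynomial in the Fubini--Veneziano fields are the iterated integrals of Pohlmeyer and Rehren \cite{P,PR}. Dolgushev \cite{D} studied the polynomial invariants which also depend on the zero mode. He observed that normal ordering spoils the invariance from rank four on, and suggested restoring it by terms containing constraints and ghosts. He also asked whether the physical operators can be represented by polynomials.

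Later work went in three directions. Bahns \cite{B} showed that the normal ordered invariants fail to represent the algebra of invariants in every dimension. Meusburger and Rehren \cite{MR} quantized this algebra abstractly, under a hypothesis on its generators and without a representation. Schreiber \cite{S1} quantized the invariants by means of DDF operators, which are not polynomial and depend on a null vector. To our knowledge the problem of polynomial counterterms has remained open. We solve it for every Pohlmeyer--Rehren invariant (Theorem 1), and prove that the surviving invariants are complete at each nonzero momentum (Theorem 2).

Several ideas used below are known. The Yang--Mills equations are the one-loop condition for conformal invariance of a Wilson line on the boundary of a world sheet \cite{DO}, and Schreiber \cite{S2} related this condition to the invariants through boundary states. Chiral loop operators were renormalized perturbatively in \cite{BG}. The homotopy algebra of Yang--Mills theory was found in the open string BRST complex in \cite{Z}. Our construction combines the causal induction of Epstein and Glaser \cite{EG} with Kadeishvili's induction for $A_\infty$ structures \cite{K}. The control of all orders in $\hbar$ rests on the homology of the Yang--Mills algebra, computed in \cite{CDV,HS}.

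We consider the open string in $D\ge3$ dimensions, with $\eta=\mathrm{diag}(-,+,\dots,+)$. Whenever the BRST charge is used, $D=26$.

\section*{Classical gauge invariants}

The variables are the zero mode $q^\mu$ and the field $V^\mu(\sigma)=\sum_m\alpha^\mu_me^{-im\sigma}$. The momentum is $p=\alpha_0$. The constraints and the gauge transformations are
\[
L_m=\frac12\sum_k\alpha_k\cdot\alpha_{m-k},\qquad
\delta_\varepsilon V=(\varepsilon V)',\qquad
\delta_\varepsilon q=\frac1{2\pi}\oint\varepsilon V\,d\sigma .
\]
Let $C_n$ be the set $\sigma_1\le\dots\le\sigma_n\le\sigma_1+2\pi$, taken modulo the simultaneous shift by $2\pi$. The Pohlmeyer--Rehren invariants are the cyclically symmetric tensors
\[
Z^{\mu_1\dots\mu_n}=\int_{C_n}V^{\mu_1}(\sigma_1)\cdots V^{\mu_n}(\sigma_n)\,d^n\sigma .
\]
Together with the constants they span an algebra \cite{PR}.

Let $\cF=\C\langle A_0,\dots,A_{D-1}\rangle$ be the free algebra. By a \emph{trace} we mean a linear form $w$ on $\cF/[\cF,\cF]$ which is nonzero in finitely many degrees. A general linear combination of the invariants is
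\[
Z_w=w\Big(\mathrm{P}\exp\oint A_\mu V^\mu d\sigma\Big)
=w(1)+\sum_{n\ge1}\frac1n\,w(A_{\mu_1}\cdots A_{\mu_n})Z^{\mu_1\dots\mu_n}.
\]
Put $A^2=A^\nu A_\nu$ and
\[
R_\mu=[A^\nu,[A_\nu,A_\mu]]=A^2A_\mu-2A^\nu A_\mu A_\nu+A_\mu A^2 .
\]
Let $\cR$ be the span of the $R_\mu$ and $J$ the two-sided ideal they generate. The quotient $\cY=\cF/J$ is the Yang--Mills algebra. We use two published facts about it.

\medskip\noindent
(A) \cite[Theorem 1, Corollary 1]{CDV}. The Koszul complex of bimodules
\[
0\to\cY\otimes\cY\to\cY\otimes\cR\otimes\cY\to\cY\otimes\C^D\otimes\cY\to\cY\otimes\cY\to\cY\to0
\]
is exact. Its first map sends $1\otimes1$ to $\omega=A^\mu\otimes R_\mu\otimes1-1\otimes R_\mu\otimes A^\mu$. Its second map is the noncommutative differentiation of the relations.

\medskip\noindent
(B) \cite[Theorem 1.1]{HS}. The cyclic homology $HC_1(\cY)$ has Hilbert series $Dt^3+\frac12D(D-1)t^4$. The Hilbert series of $\cY/[\cY,\cY]$ is
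\begin{equation}\label{hilb}
1+Dt^3+\Big(\frac{D(D-1)}2-1\Big)t^4
-\sum_{l\ge1}\frac{\varphi(l)}l\log\big(1-Dt^l+Dt^{3l}-t^{4l}\big),
\end{equation}
where $\varphi$ is Euler's function.

\medskip
The condition $w(J)=0$ says that $w\circ\Phi=0$, where
\[
\Phi:\cF^D\to\cF/[\cF,\cF],\qquad\Phi(u)=R_\mu u^\mu .
\]
We shall need all linear dependences among these equations.

\begin{lemma}\label{ker}
Let $u\in\ker\Phi$ have degree $r$. If $r=1$, then $u^\mu=\Lambda^{\mu\nu}A_\nu$ with $\Lambda$ antisymmetric. If $r\ge2$, then $u$ is a linear combination of the elements
\begin{equation}\label{triv}
u^\rho=[A^\rho,a],\qquad
u^\rho=\delta^\rho_\mu\,aR_\nu a'-\delta^\rho_\nu\,a'R_\mu a\qquad(a,a'\in\cF).
\end{equation}
\end{lemma}

\begin{proof}
Let $\pi:\cF\otimes\cR\otimes\cF\to J$ be the multiplication. It kills $\omega$, since $[A^\mu,R_\mu]=0$, and it kills all elements $\pi(x)x'-x\pi(x')$. Let $X$ be the quotient of $\cF\otimes\cR\otimes\cF$ by the subbimodule these elements generate, and let $X_0$ be the kernel of $X\to J$.

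The second map in (A) factors through $J/J^2$, so exactness gives $X_0\subset JX+XJ=XJ$. The ideal $J$ is a free right $\cF$-module. Hence $X\cong X_0\oplus J$ as a right module, and $X_0=X_0\cap XJ=X_0J$. But $x\pi(x')=\pi(x)x'=0$ for $x\in X_0$. Thus $X_0=0$ and $X=J$.

Dividing by commutators with $\cF$, we find that $J/[\cF,J]$ is the quotient of $\cF^D$ by the elements (\ref{triv}). The exact sequence of an extension \cite{Q},
\[
HC_1(\cY)\to J/[\cF,J]\to\cF/[\cF,\cF],
\]
together with (B), gives the claim for $r\ge2$. For $r=1$ it bounds the dimension of the kernel by $D(D-1)/2$. The antisymmetric $\Lambda$ attain this bound, because $R_\mu A_\nu\equiv-[A^\rho,A_\mu][A_\rho,A_\nu]$ is symmetric modulo commutators.
\end{proof}

\section*{Quantization problem}

The canonical relations are $[\alpha^\mu_m,\alpha^\nu_n]=\hbar m\eta^{\mu\nu}\delta_{m+n}$, $[q^\mu,p^\nu]=i\hbar\eta^{\mu\nu}$ and $[b_m,c_n]_+=\hbar\delta_{m+n}$. The BRST charge
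\[
\Omega=\sum_mc_{-m}\no{L_m}-\frac12\sum_{m,n}(m-n)\no{c_{-m}c_{-n}b_{m+n}}-\hbar c_0
\]
is nilpotent for $D=26$. From now on the operators $L_m$ are normal ordered.

A \emph{polynomial operator} is a normal ordered, possibly infinite, sum of monomials of bounded degree in $\hbar,q,\alpha_m,b_m,c_m$ which preserves the oscillator level. Its coefficients may depend on the mode numbers arbitrarily: we assume no locality, covariance or growth condition. Since $\Omega$ preserves the level, the level condition loses nothing in the problem below. It makes every Wick contraction a finite sum, so the polynomial operators form an algebra.

This algebra is graded by the \emph{rank}, equal to $1$ for $\alpha$ and $q$, to $2$ for $b$ and $\hbar$, and to $0$ for $c$. The operation $\frac i\hbar[\Omega,\cdot\,]$ preserves the rank.

A \emph{BRST quantization} of a classical invariant $I$ is a polynomial operator of ghost number zero which commutes with $\Omega$, and whose symbol at $\hbar=b=c=0$ is $I+\sum_mW_mL_m$, with $W_m$ of bounded degree. This includes the ansatz proposed in \cite{D}.

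\begin{theorem}
For $D=26$ the following properties of a trace $w$ are equivalent:
\begin{enumerate}
\item[(a)] $Z_w$ has a BRST quantization;
\item[(b)] $w(J)=0$, that is, $w$ is a trace on the Yang--Mills algebra;
\item[(c)] some polynomial operator in the $\alpha_m$ alone, with symbol $Z_w+O(\hbar)$, commutes with all $L_m$.
\end{enumerate}
Properties (b) and (c) are equivalent for every $D\ge3$.
\end{theorem}

Thus (\ref{hilb}) counts the quantizable invariants $Z_w$ of each rank. All invariants of rank at most three are quantizable. At rank four there are $D(D+1)/2$ independent obstructions, which is $351$ for $D=26$. For example, $Z^{1212}$ has no BRST quantization, because its trace does not vanish on $R_1A_1$. At large rank $n$ the ratio of the dimension of the quantizable subspace to the total dimension is asymptotic to $\big(\frac12+\frac12\sqrt{1-4/D^2}\big)^n$, and so tends to zero. Nevertheless enough invariants remain.

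\begin{theorem}
Let $D=26$ and $\hbar=1$. Let $\mathcal H(p)$ be the space of physical states, modulo null states, with a real momentum $p\ne0$. Every linear operator on $\mathcal H(p)$ is induced by a polynomial operator in the $\alpha_m$ which commutes with all $L_m$.
\end{theorem}

The proof of Theorem 1 has four steps:\\
i) we renormalize ordered products of the fields on a line;\\
ii) we close the line into a circle and obtain an exact Ward identity;\\
iii) we show that its first term cannot be cancelled;\\
iv) we show that if the first term vanishes, all the others can be cancelled.

\subsection*{Renormalized ordered products}

For a functional $F(V)$ and $\varepsilon=e^{im\sigma}$, Wick's theorem gives $\frac i\hbar[L_m,\no F]=\no{Q_\varepsilon F}$, where
\begin{gather*}
Q_\varepsilon=\delta_\varepsilon+\hbar\Delta(K_\varepsilon),\qquad
\Delta(K)=\frac12\iint K(\sigma,\sigma')\,\eta^{\mu\nu}
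\frac{\delta^2}{\delta V^\mu(\sigma)\delta V^\nu(\sigma')}\,d\sigma d\sigma',\\
K_\varepsilon=\partial_\sigma\big(\varepsilon(\sigma)G\big)+\partial_{\sigma'}\big(\varepsilon(\sigma')G\big),
\qquad G=-\frac1{4\sin^2\frac{\sigma-\sigma'}2}.
\end{gather*}
Here $\hbar\eta^{\mu\nu}G$ is the two-point function of $V$. In this subsection we work on the line and replace $G$ by $G_0=-(\sigma-\sigma')^{-2}$. For either kernel, Taylor's formula shows that $K_\varepsilon$ is smooth. For $G_0$ it vanishes when $\varepsilon$ is a polynomial of degree at most two.

If two functionals depend on $V$ in disjoint regions, their Wick product $F*F'$ is the sum over all contractions between them with $\hbar\eta^{\mu\nu}G_0$. Since $K_\varepsilon$ is the Lie derivative of $G_0$, the operators $Q_\varepsilon$ are derivations of $*$ and obey the same commutation relations as the $\delta_\varepsilon$. Replacing $\varepsilon$ by an odd field $c(\sigma)$ and setting $Qc=cc'$, we obtain a differential $Q$. Put
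\[
\sD=d+Q,\qquad\gamma=d\sigma+c,
\]
where $d$ is the de Rham differential and $d\sigma$ anticommutes with $c$. Then
\[
\sD\gamma=\gamma c',\qquad\sD c'=\gamma c'',\qquad
\sD c''=\gamma c'''+c'c'',\qquad\sD V=\gamma V'+c'V .
\]
Hence the following forms are $\sD$-closed:
\[
e^\mu=\gamma V^\mu,\qquad f^\mu=\gamma c'V^\mu,\qquad g=\gamma c'c'' .
\]
Let $E$ be their span.

Let $\cE_n$ be the space of field dependent currents on $\R^n$ which are finite sums of terms $uM$. Here $u$ is a distribution in the differences $\sigma_i-\sigma_j$, and $M$ is a monomial in
\[
\hbar,\quad d\sigma_i-d\sigma_j,\quad\gamma(\sigma_i),\quad
c^{(k)}(\sigma_i)\ (k\ge1),\quad V^{(k)}(\sigma_i)\ (k\ge0),
\]
and in the values of $K_c$ and its derivatives at $(\sigma_i,\sigma_j)$. This space is stable under $\sD$, because $QK_c$ is the Lie derivative of $K_c$ along $c$.

We regard currents as chains, so the \emph{degree} is the ghost number plus the form degree minus $n$. Direct images then have degree zero and commute with $\sD$, and signs in tensor products follow the Koszul rule. The degrees of $e,f,g$ are $0,1,2$. We write $\iota$ for the diagonal embedding of $\R$ in $\R^n$.

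\begin{lemma}\label{loc}
The elements of $\cE_n$ supported on the diagonal form a complex whose cohomology is the free $\C[\hbar]$-module on $\iota_*1$, $\iota_*e^\mu$, $\iota_*f^\mu$, $\iota_*g$.
\end{lemma}

\begin{proof}
Use the coordinates $\sigma=\sigma_1$ and $x_j=\sigma_{j+1}-\sigma_1$. An element of the complex is a finite sum of terms $\partial^a\delta(x)\,dx_I\,\ell(\sigma)$. Each $\ell$ is obtained by pairing with a test function of $x$ of arbitrarily small support. So it is a continuous polynomial in the fields depending only on their germs at $\sigma$, that is, a polynomial in finitely many derivatives. Its coefficients are constant by translation invariance. All of $\cE_n$ is invariant under the odd shift $d\sigma_i\to d\sigma_i+\vartheta$, $c\to c-\vartheta$. Hence $d\sigma$ and the undifferentiated $c$ enter $\ell$ only through $\gamma$.

The complex is therefore the tensor product of the de Rham complex of currents supported at $x=0$ with $\cE_1$. The cohomology of the first factor is spanned by $\delta(x)dx_1\cdots dx_{n-1}$.

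For the second factor we use the weight argument of Gelfand and Fuks \cite{F}. Give $\gamma$, $c^{(k)}$, $V^{(k)}$ the weights $-1$, $k-1$, $k+1$. At coincident points $K_c$ and its derivatives contain only $c^{(k)}$ with $k\ge3$. It follows that $[\sD,\partial/\partial c']_+$ is the weight operator, so only weight zero contributes. The monomials of weight zero are $1,c',\gamma c'',e^\mu,f^\mu,g$. The only nonzero differential among them is $\sD c'=\gamma c''$.
\end{proof}

For $0<k<n$ let $U_k\subset\R^n$ be the open set where $\sigma_i<\sigma_j$ for all $i\le k<j$. Let $U_0$ be the complement of the closed chamber $\sigma_1\le\dots\le\sigma_n$. These sets cover the complement of the diagonal. Let $\iota_{i,k}:\R^{n-k+1}\to\R^n$ repeat the $(i+1)$-st coordinate $k$ times.

\begin{lemma}\label{prod}
There are linear maps $\Theta_n:E^{\otimes n}\to\cE_n$ of degree $0$, with $\Theta_1$ the inclusion, and $m_n:E^{\otimes n}\to\hbar E[\hbar]$ of degree $1$ for $n\ge2$. They preserve the rank, are $O(D,\C)$-equivariant, and have the following properties, in which $m_k^{(i)}=1^{\otimes i}\otimes m_k\otimes1\otimes\dots\otimes1$.
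\begin{enumerate}
\item[(1)] Modulo $\hbar$, $\Theta_n(a_1,\dots,a_n)=\theta(\sigma_1<\dots<\sigma_n)\,a_1(\sigma_1)\cdots a_n(\sigma_n)$.
\item[(2)] $\Theta_n=0$ on $U_0$, and $\Theta_n=\Theta_k*\Theta_{n-k}$ on $U_k$.
\item[(3)] $\sD\Theta_n=\sum_{k=2}^n\sum_{i=0}^{n-k}(\iota_{i,k})_*\,\Theta_{n-k+1}\circ m_k^{(i)}$.
\item[(4)] $\sum_{k=2}^{n-1}\sum_{i=0}^{n-k}m_{n-k+1}\circ m_k^{(i)}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that everything is constructed for fewer than $n$ arguments. The prescriptions (2) agree on overlaps. On $U_k\cap U_l$ with $0<k<l$ both give $\Theta_k*\Theta_{l-k}*\Theta_{n-l}$, and on $U_0\cap U_k$ both give zero. So they define a current off the diagonal.

Take a partition of unity subordinate to the $U_k$ which is translation invariant and homogeneous of degree zero. It presents this current as a finite sum of terms $huM$, where $uM\in\cE_n$ and $h$ is a homogeneous function of the differences, smooth off the diagonal. The distribution $u$ has finite order near the diagonal. Thus $hu$ is defined on test functions vanishing there to a sufficiently high order, and subtraction of a cut-off Taylor polynomial extends it to all test functions. We obtain $\Theta'_n\in\cE_n$ satisfying (2). At order $\hbar^0$ we choose the extension (1). That extension is $\sD$-closed, because
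\[
\delta(\sigma_{j+1}-\sigma_j)\,(d\sigma_{j+1}-d\sigma_j)\,\gamma(\sigma_j)\gamma(\sigma_{j+1})=0 .
\]

Now consider
\[
\Xi=\sD\Theta_n'-\sum_{k=2}^{n-1}\sum_i(\iota_{i,k})_*\,\Theta_{n-k+1}\circ m_k^{(i)} .
\]
It is divisible by $\hbar$ and vanishes on $U_0$. On $U_l$ the blocks containing both the $l$-th and the $(l+1)$-st point do not contribute. The other blocks give exactly $\sD(\Theta_l*\Theta_{n-l})$, by the Leibniz rule and the induction hypothesis. Hence $\Xi$ is supported on the diagonal.

Compute $\sD\Xi$ by means of (3) for fewer arguments. Terms with two disjoint blocks cancel in pairs, since the $m_k$ are odd. Terms with nested blocks of total length less than $n$ cancel by (4). What remains is $-\iota_*$ of the left side of (4) for $n$ arguments. By Lemma \ref{loc}, no nonzero element of $\iota_*E[\hbar]$ is exact in the diagonal complex. Therefore (4) holds and $\sD\Xi=0$.

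The values of $\Xi$ have positive degree, so Lemma \ref{loc} gives $\Xi=\iota_*m_n+\sD S$. Here $S$ is supported on the diagonal, and $m_n$ and $S$ are divisible by $\hbar$. Put $\Theta_n=\Theta_n'-S$. All conditions on $(\Theta_n,m_n)$ are affine, invariant and homogeneous in the rank. So we may take the rank preserving part and average over the compact form of $O(D,\C)$.
\end{proof}

By degree counting we can define a series $\beta_\mu\in\cF[[\hbar]]$ and a linear expression $\cN(B)$ in $D$ further letters $B_\mu$ by
\begin{align*}
\sum_nm_n(e^{\mu_1},\dots,e^{\mu_n})\,A_{\mu_1}\cdots A_{\mu_n}&=\hbar\,\beta_\mu f^\mu,\\
\sum_{n,i}m_n(e^{\mu_1},\dots,f^{\mu_i},\dots,e^{\mu_n})\,A_{\mu_1}\cdots B_{\mu_i}\cdots A_{\mu_n}&=\hbar\,\cN(B)\,g .
\end{align*}
Since the rank is preserved, the coefficient of $\hbar^j$ in $\beta_\mu$ has degree $2j+3$. Property (4) gives the identity
\begin{equation}\label{noether}
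\cN(\beta)=0 .
\end{equation}
By equivariance the first terms have the form
\begin{align*}
\beta_\mu&=\kappa_1A^2A_\mu+\kappa_2A^\nu A_\mu A_\nu+\kappa_3A_\mu A^2+O(\hbar),\\
\cN(B)&=\lambda A^\mu B_\mu+\lambda'B_\mu A^\mu+O(\hbar).
\end{align*}

\begin{lemma}\label{lead}
We have $\lambda=-\lambda'\ne0$, $\kappa_2\ne0$ and $\kappa_1=\kappa_3$.
\end{lemma}

\begin{proof}
Restrict $\sD\Theta_2(e^1,f^1)=\hbar\lambda\,\iota_*g$ to $V=0$, $c=\tau_0+\tau_1\sigma+\tau_2\sigma^2$ and $(\sigma_1,\sigma_2)=(0,x)$. Then $K_c=0$, and $Q$ is the Chevalley--Eilenberg differential of $sl_2$. Integrate against a cutoff $\chi(x)$ equal to $1$ near $0$. After integration by parts the term containing $d$ involves only $x\ne0$, where (2) applies. Since $c(0)c(x)c'(x)=x^2\tau_0\tau_1\tau_2$, we get
\[
2\lambda\,\tau_0\tau_1\tau_2
=\pm\int_0^\infty\chi'(x)\,\frac{c(0)c(x)c'(x)}{x^2}\,dx+Q(\dots)
=\pm\tau_0\tau_1\tau_2+Q(\dots).
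\]
The differential vanishes on all 2-cochains of $sl_2$. Hence $\lambda=\pm\frac12$.

Next, rank counting gives $m_2(e^\mu,e^\nu)=0$, so $\sD\Theta_3(e^1,e^2,e^1)=\hbar\kappa_2\,\iota_*f^2$. Restrict this to $c=\tau_0+\tau_1\sigma$, to $\sigma_2=0$, and to a constant field $V^\mu=v\,\delta^\mu_2$. Then $Qv=\tau_1v$, $Q\tau_0=\tau_0\tau_1$ and $Q\tau_1=0$. By equivariance $\Theta_2(e^1,e^2)$ and $\Theta_2(e^2,e^1)$ have no term of order $\hbar$. So away from the origin (2) gives
\[
\Theta_3=\pm\hbar v\,\theta(\sigma_1<0<\sigma_3)\,x^{-2}\gamma(\sigma_1)\,\tau_0\,\gamma(\sigma_3),
\qquad x=\sigma_3-\sigma_1 .
\]
Choose a cutoff which equals $\chi(x)$ on this quadrant. We have $dx\,\gamma(\sigma_1)\tau_0\gamma(\sigma_3)=x\,dx\,d\sigma_1\,\tau_0\tau_1$, and $\sigma_1$ runs over an interval of length $x$. The same integration by parts gives
\[
\kappa_2\,\tau_0\tau_1v=\pm\tau_0\tau_1v+Q(\dots).
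\]
The dots stand for a combination of $\tau_0v$ and $\tau_1v$, and both are $Q$-closed. Hence $\kappa_2=\pm1$.

Finally, the elements $A^\mu A^\nu A_\mu A_\nu$, $A^2A^2$ and $A^\mu A^2A_\mu$ are linearly independent. The coefficients of the first two in (\ref{noether}) give $(\lambda+\lambda')\kappa_2=0$ and $\lambda\kappa_3+\lambda'\kappa_1=0$.
\end{proof}

\subsection*{The Ward identity}

We return to periodic fields. The kernel $G-G_0$ is smooth for $|\sigma-\sigma'|<2\pi$. The operator $\exp\hbar\Delta(G-G_0)$ transforms the $Q$ and $*$ defined with $G_0$ into those defined with $G$. We apply it to $\Theta_n$ on configurations of diameter less than $2\pi$. Properties (1)--(3) then hold there with $G$.

At any point of $C_n$ at least one of the $n$ cyclic gaps is positive. So the variables split into linearly ordered clusters, namely the maximal runs joined by zero gaps. Near this point define $\Theta_n^\circ$ as the $*$-product of the $\Theta$'s of the clusters. By (2) and the graded commutativity of $*$, these local definitions agree. They give a cyclically symmetric current on $\R^n/2\pi\mathbb Z$, supported on the compact set $C_n$. By (3), $\sD\Theta_n^\circ$ is the sum of the terms in which $m_k$ acts on a block of $k$ cyclically consecutive arguments. For each $k$ with $2\le k\le n$ there are $n$ such blocks.

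Let $Y_n=\int\Theta_n^\circ$. This is a rotation invariant polynomial functional of $V$ and $c$. For a trace $w$, which may depend polynomially on $\hbar$, put
\[
\widehat Z_w=w(1)+\sum_{n\ge1}\frac1n\,w(A_{\mu_1}\cdots A_{\mu_n})\,Y_n(e^{\mu_1},\dots,e^{\mu_n}).
\]
Then $\widehat Z_w=Z_w+O(\hbar)$, and $\no{\widehat Z_w}$ is a polynomial operator in the $\alpha_m$. Exact forms integrate to zero, and by cyclicity the $n$ blocks of each length contribute equally. We obtain the exact identity
\begin{equation}\label{ward}
Q\widehat Z_w=\hbar\sum_{r\ge0}w(\beta_\mu A_{\nu_1}\cdots A_{\nu_r})\,
Y_{r+1}(f^\mu,e^{\nu_1},\dots,e^{\nu_r}).
\end{equation}
By (1), the last factor evaluated at $c=\varepsilon$ equals, up to an overall sign and terms $O(\hbar)$,
\[
\mathcal A_\varepsilon^{\mu\nu_1\dots\nu_r}=\int_{C_{r+1}}\varepsilon'(\sigma_0)
V^\mu(\sigma_0)V^{\nu_1}(\sigma_1)\cdots V^{\nu_r}(\sigma_r)\,d^{r+1}\sigma .
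\]

Apply (\ref{ward}) to the trace supported on the word $A_1A_1A_1$. By rank and rotation invariance, $\widehat Z_w$ is a multiple of $(p^1)^3$ plus $\hbar$ times a linear function of $p$. It is annihilated by $Q$, so $\kappa_1+\kappa_2+\kappa_3=0$. Together with Lemma \ref{lead} this gives
\begin{equation}\label{first}
\beta_\mu=\kappa R_\mu+O(\hbar),\qquad
\cN(B)=\lambda[A^\mu,B_\mu]+O(\hbar),\qquad\kappa\lambda\ne0 .
\end{equation}

\subsection*{The anomaly cannot be cancelled}

The variation of a counterterm involves $\varepsilon$ only through the product $\varepsilon V$, whereas the anomaly involves $\varepsilon'V$. The next lemma turns this difference into an obstruction.

\begin{lemma}\label{nogo}
Let $F$ and $W_m(\varepsilon)$ be formal polynomials of bounded degree in $q$ and the $\alpha_k$, with $W_m$ linear in $\varepsilon$. Suppose that for all trigonometric polynomials $\varepsilon$
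\[
\delta_\varepsilon F+\sum_mW_m(\varepsilon)L_m
=\sum_ry_{\mu\nu_1\dots\nu_r}\mathcal A_\varepsilon^{\mu\nu_1\dots\nu_r},
\]
where the $y$ are constant tensors. Then all $y$ vanish.
\end{lemma}

\begin{proof}
Set $q=0$, take the part of degree $r+1$ in $V$, and polarize it. Both sides become linear forms on tensor valued trigonometric polynomials $t(\sigma;\sigma_0,\dots,\sigma_r)$, where $\sigma$ is the argument of $\varepsilon$. All sums over modes are finite on such $t$.

Both $\delta_\varepsilon V$ and $\delta_\varepsilon q$ depend only on $\varepsilon V$. So the first term depends only on the restrictions of $t$ to the sets $\sigma=\sigma_i$. The second depends only on its restrictions to the sets $\sigma_i=\sigma_j$. Hence, with $z=e^{i\sigma}$ and $z_j=e^{i\sigma_j}$, the left side vanishes on
\[
t=h(\sigma_0,\dots,\sigma_r)\,(z-z_0)\prod_{j\ge1}(z-z_j)^2\prod_{j<k}(z_j-z_k)\;
\xi_0\otimes\dots\otimes\xi_r
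\]
for every trigonometric polynomial $h$ and all vectors $\xi_j$.

The right side involves $\partial_\sigma t$ at $\sigma=\sigma_j$, which vanishes unless $j=0$. Up to a nonzero factor it equals
\[
\int h\,\prod_{j\ge1}(z_0-z_j)^2\prod_{j<k}(z_j-z_k)\;\rho\;d^{r+1}\sigma ,
\]
the integral being over the torus. The function $\rho$ is constant on each region of fixed cyclic order of the points, and equals $y(\xi_0,\dots,\xi_r)$ for the standard order. Since $h$ is arbitrary, $\rho=0$ almost everywhere. Thus $y=0$.
\end{proof}

Ghost terms in the classical symbol could contribute to the anomaly through ghost loops. To exclude this we need the acyclicity which underlies the BFV method \cite{HT}, in our class of symbols.

\begin{lemma}\label{kos}
On formal polynomials of bounded degree, the Koszul differential $\partial=\sum_mL_m\,\partial/\partial b_m$ is acyclic in positive degree in $b$.
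\end{lemma}

\begin{proof}
The variables $q$ and $c_m$ are spectators. First keep only the $\alpha_j$ with $|j|\le N$ and the $b_m$ with $|m|\le2N$, setting the others to zero. Choose complex coordinates in which
\[
L_m=\frac12\sum_jz_jz_{m-j}+\sum_jx_jy_{m-j}+(\text{terms in the other $D-3$ components}).
\]
Give $z_j,x_j,y_j$ the weights $j^2,(j+\frac12)^2,(j-\frac12)^2$, and the other components the weight $j^2+1$. The unique monomial of least weight is $z_j^2$ in $L_{2j}$, and $x_jy_{j+1}$ in $L_{2j+1}$. These monomials are pairwise coprime. So the $L_m$ with $|m|\le2N$ form a regular sequence, and the truncated complex is acyclic in positive degree. In each rank the full complex is the inverse limit of these finite dimensional complexes, and such limits preserve exactness.
\end{proof}

\begin{proof}[Proof of (a)$\Rightarrow$(b) and (c)$\Rightarrow$(b)]
On symbols, $\frac i\hbar[\Omega,\cdot\,]=s+O(\hbar)$. The classical differential $s$ is $i\partial$ plus terms which preserve the number of $b$'s. On functionals of $V$ alone the full operation is $Q$.

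Let $I_0+\hbar I_1+\dots$ be the symbol of a BRST quantization of $Z_w$. The difference $I_0-Z_w$ is $s$-closed, and its part free of $b$ is $\partial$-exact by definition. Subtract the corresponding $s$-exact term. The part of lowest degree in $b$ of the remainder is $\partial$-closed, hence $\partial$-exact by Lemma \ref{kos}, and we can repeat the subtraction. The rank is bounded, so the process stops. Thus $I_0-Z_w=s\Psi$, where $\Psi$ can be taken level preserving.

Subtract $\frac i\hbar[\Omega,\no\Psi]_+$ from the operator. Since $\Omega^2=0$, we get a BRST invariant operator with symbol $I'=Z_w+O(\hbar)$. Write $\widehat Z_w-I'=\hbar F+O(\hbar^2)$. By (\ref{ward}) and (\ref{first}),
\[
sF=\pm\kappa\sum_rw(R_\mu A_{\nu_1}\cdots A_{\nu_r})\,\mathcal A_c^{\mu\nu_1\dots\nu_r}.
\]
The part of this equation free of $b$ has the form considered in Lemma \ref{nogo}. So $w(R_\mu\cF)=0$, and $w(J)=0$ by cyclicity.

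Under hypothesis (c), in any dimension, we start directly from the given symbol $I'$. We get the same equation with $\delta_cF$ in place of $sF$, and Lemma \ref{nogo} applies again.
\end{proof}

\subsection*{Construction of the quantum invariants}

The implication (c)$\Rightarrow$(a) is immediate, so only one implication remains.

\begin{proof}[Proof of (b)$\Rightarrow$(c)]
We may assume that the given trace $w_0$ is homogeneous, of degree $n$. We look for $w=\sum_j\hbar^jw_j$, with $w_j$ a trace of degree $n-2j$, such that $w(\beta_\mu u^\mu)=0$ for all $u\in\cF^D$. By (\ref{ward}), $\no{\widehat Z_w}$ is then the required operator.

At order $\hbar^0$ this equation is (b). Suppose that $w=w_0+\dots+\hbar^{k-1}w_{k-1}$ satisfies
\begin{equation}\label{ind}
w(\beta_\mu u^\mu)=\hbar^ky(u)+O(\hbar^{k+1}).
\end{equation}
The linear form $y$ is supported in degree $r=n-3-2k$. If $r<0$, the right side vanishes identically and we are done. Otherwise it suffices to show that $y$ vanishes on $\ker\Phi$. For then $y=-\kappa\,w_k\circ\Phi$ for some trace $w_k$ of degree $n-2k$, and adding $\hbar^kw_k$ to $w$ removes $y$.

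Let $r\ge2$. Each element $u$ of (\ref{triv}) has a deformation $u_\hbar=u+O(\hbar)$ such that $\beta_\mu u_\hbar^\mu$ is a sum of commutators. For the second family, replace $R$ by $\beta/\kappa$. For the first, use $\cN(\beta)a=0$ and move $\beta$ cyclically to the front of each term. By (\ref{first}) the factor which then multiplies $\beta_\mu$ is $-\lambda[A^\mu,a]+O(\hbar)$. Substituting $u_\hbar$ in (\ref{ind}) gives $y(u)=0$. By Lemma \ref{ker}, $y$ vanishes on $\ker\Phi$.

Let $r=0$ or $r=1$. Here the kernel consists of translations or rotations, and we use the two lowest levels of the Fock space. By homogeneity (\ref{ind}) has no higher terms. Write $y(u)=y_\mu(u^\mu)$. Put $\xi_\mu=y_\mu(1)$ if $r=0$, and $\xi_\mu=y_\mu(A_\nu)p^\nu$ if $r=1$. The term of order $\hbar$ in $Y_2(f^\mu,e^\nu)$ is independent of $V$ and rotation invariant, so it vanishes on $\varepsilon=e^{\pm i\sigma}$. Set $\hbar=1$. Then (\ref{ward}) shows that a nonzero multiple $\mathcal O$ of $\no{\widehat Z_w}$ satisfies
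\[
[L_{\pm1},\mathcal O]=\pm\,\xi(p)\cdot\alpha_{\pm1}.
\]
The operator $\mathcal O$ acts on $|p\rangle$ by a scalar $o(p)$, and on the states $\zeta\cdot\alpha_{-1}|p\rangle$ by a matrix $o(p)+S(p)$. Both are polynomial in $p$. Applying the two relations to these states we find
\[
S(p)\,p=\xi(p)=S(p)^{T}p ,
\]
the transpose being taken with respect to $\eta$. For $r=0$, setting $p=0$ gives $y=0$. For $r=1$, the terms linear in $p$ show that the matrix $y_\mu(A_\nu)$ equals both $S(0)$ and $S(0)^T$. It is therefore symmetric, and $y$ vanishes on $\ker\Phi$ by Lemma \ref{ker}.
\end{proof}

This proves Theorem 1. The map $w_0\mapsto w$ can be chosen linear and then averaged over the compact form of $O(D,\C)$. The quantization is then Lorentz covariant.

\subsection*{Dependence on the zero mode}

The angular momentum
\[
\mathcal M^{\mu\nu}=q^\mu p^\nu-q^\nu p^\mu
-i\sum_{m>0}\frac1m\big(\alpha^\mu_{-m}\alpha^\nu_m-\alpha^\nu_{-m}\alpha^\mu_m\big)
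\]
commutes with the $L_m$ as an operator. The tensor $p^{[\rho}\mathcal M^{\mu\nu]}$ is a multiple of $Z^{[\rho\mu\nu]}$. This expresses $p^0\mathcal M^{ij}$ through the boosts $\mathcal M^{0i}$ and the $Z$'s. Hence any polynomial $I$ in $\mathcal M$ and the $Z$'s, which is the class arising in \cite{D}, satisfies for large $N$
\[
(p^0)^NI=\sum_aZ_{w_a}\prod_{i=1}^{25}(\mathcal M^{0i})^{a_i}.
\]

\begin{corollary}
The product of $I$ with some power of $p^0$ has a BRST quantization if and only if $w_a(J)=0$ for all $a$.
\end{corollary}

\begin{proof}
The invariants which have a BRST quantization form an algebra, which gives sufficiency. This algebra is stable under $\partial/\partial q^i$, because $\Omega$ does not contain $q$. We have $\partial\mathcal M^{0j}/\partial q^i=-p^0\delta^j_i$. Applying $(\partial/\partial q)^a$ for a multi-index $a$ of maximal length, we see that some $(p^0)^lZ_{w_a}$ has a BRST quantization.

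Now $2\pi p^0Z_w=Z_{w\circ\partial_0}$, where $\partial_0$ is the derivation of $\cF$ with $\partial_0A_\mu=\delta_\mu^0$. It kills the $R_\mu$, so it preserves $J$. It maps $J$ onto $J$, since
\[
x=\partial_0\sum_{k\ge0}\frac{(-1)^k}{(k+1)!}A_0^{k+1}\partial_0^kx .
\]
Theorem 1 therefore gives $w_a(J)=0$. Subtract this term and repeat.
\end{proof}

\section*{Completeness}

We now prove Theorem 2. The argument uses the light-cone description of the invariants, in the spirit of \cite{S1}, for a family which needs no counterterms.

Let $N=1-p^2/2$ be the level. Choose a real null vector $k$ with $k\cdot p\ne0$, and call transverse the $24$ directions orthogonal to $k$ and $p$. Let $\mathcal T_N$ be the level $N$ subspace of the Fock space of the transverse oscillators. Let $T(p)$ be the space of states of momentum $p$ and level $N$ annihilated by $L_m$ and $k\cdot\alpha_m$ for all $m>0$. By the no-ghost theorem \cite{GT,GSW}, $T(p)$ is positive definite, has the dimension of $\mathcal T_N$, and maps isomorphically onto $\mathcal H(p)$. Its states involve only transverse oscillators and the $k\cdot\alpha_{-m}$. Setting the latter to zero preserves scalar products, so it identifies $T(p)$ with $\mathcal T_N$.

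Take complex transverse vectors $\xi_1,\dots,\xi_n$ with $\xi_i\cdot\xi_j=0$ for all $i,j$. Contract $Z^{\mu_1\mu_2\dots}$ with
\[
\xi_1\otimes k^{\otimes r_1}\otimes\xi_2\otimes k^{\otimes r_2}\otimes\dots\otimes\xi_n\otimes k^{\otimes r_n}.
\]
All these vectors are null and mutually orthogonal, so $\Delta(K_\varepsilon)$ kills the result. The normal ordered operator thus commutes with all $L_m$. It also commutes with all $k\cdot\alpha_m$, so it preserves $T(p)$. Its action on $\mathcal T_N$ is obtained by replacing $k\cdot V$ by the constant $k\cdot p$. Up to a nonzero factor this action is
\[
\int_{x_j\ge0,\ \sum x_j=2\pi}x_1^{r_1}\cdots x_n^{r_n}\,\Gamma(x)\,d^{n-1}x ,
\]
where the $x_j$ are the gaps between the points carrying the $\xi_j$, and
\[
\Gamma(x)=\sum_{m_1+\dots+m_n=0}\ \prod_{j=1}^n(\xi_j\cdot\alpha_{m_j})\,e^{-im_j(x_1+\dots+x_{j-1})}.
\]
The factors commute, so on $\mathcal T_N$ the sum is finite. A linear form on $\mathrm{End}\,\mathcal T_N$ which kills all moments of $\Gamma$ kills $\Gamma$ itself, and hence its Fourier coefficients. Consequently every operator
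\begin{equation}\label{mon}
(\xi_1\cdot\alpha_{m_1})\cdots(\xi_n\cdot\alpha_{m_n}),\qquad m_1+\dots+m_n=0,
\end{equation}
on $\mathcal T_N$ is induced by a polynomial quantum invariant.

The admissible tensors $\xi_1\otimes\xi_2$ span an $O(24,\C)$-submodule of the traceless tensors. It contains nonzero symmetric and antisymmetric tensors, so it contains all traceless tensors. Thus (\ref{mon}) with $n=2$ gives a separate copy of $sl_{24}$ for each mode number $m\le N$. Under the sum of these algebras
\[
\mathcal T_N=\bigoplus_{\sum_mmn_m=N}\ \bigotimes_m\mathrm{Sym}^{n_m}\C^{24}
\]
is a sum of pairwise inequivalent irreducible modules, labelled by the partitions of $N$. Any invariant subspace is a sum of some of them.

The operator $(\xi\cdot\alpha_{-m-m'})(\xi\cdot\alpha_m)(\xi\cdot\alpha_{m'})$, with $\xi\ne0$ null, maps a summand with parts $m,m'$ nontrivially into the summand in which they are merged. The operator with the opposite mode numbers maps back nontrivially. These moves connect all partitions. So the algebra of polynomial operators in the $\alpha_m$ commuting with all $L_m$ acts irreducibly on $\mathcal H(p)$. By Burnside's theorem its image is $\mathrm{End}\,\mathcal H(p)$. \qed

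\section*{Conclusion}

A Pohlmeyer--Rehren invariant has a polynomial BRST quantization exactly when it comes from a trace on the Yang--Mills algebra. The one-loop anomaly is the only obstruction. Constraint terms and ghosts never cancel it, and they are not needed when it is absent. The resulting operators have classical limits, can be chosen Lorentz covariant, and give all operators on the physical states at any fixed nonzero momentum.

For invariants depending on the zero mode we have obtained the criterion only up to multiplication by a power of the energy. We have not decided whether this factor can always be omitted.

\end{document}
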